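\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,url}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\title{Real secant planes and a real form of Lehn's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We consider a real projective surface with orientable real locus. We prove that the generating series of Pontryagin numbers of tautological bundles on the real loci of its Hilbert schemes of points is the square root of the corresponding complex series. In particular it does not depend on the real structure. We deduce a closed product formula for the signed number of real $2k$-secant $(2k-3)$-planes to a surface in $\mathbf{P}^{4k-3}$. For a $K3$ surface of genus $g$ this number is $\binom{g-3k+2}{k}$.
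\end{abstract}

{\bf Classification}. 14N10 (primary), 14C05, 14P25 (secondary).

\section{Introduction}
A vector bundle $F$ on a smooth projective surface $S$ determines tautological bundles $F_{[n]}$ on the Hilbert schemes $S^{[n]}$, with fibers $H^0(F_{\mid Z})$. Given a line bundle $H$, we put
$$d=H^2,\quad \pi=H\cdot K_S,\quad \kappa=K_S^2,\quad e=c_2(S),\quad \chi=\frac{\kappa+e}{12}.$$
The top Segre class of $H_{[k]}$ counts the $k$-secant $(k-2)$-planes to $S$ in $\mathbf{P}^{3k-2}$. Lehn \cite{lehn} conjectured the formula below, and the papers \cite{MOP1,voisin,MOP2} of Marian, Oprea, Pandharipande and Voisin together prove it.

\begin{theo}\label{theolehn} With $z=w(1-w)(1-2w)^4(1-6w+6w^2)^{-3}$,
$$\sum_k z^k\int_{S^{[k]}}s_{2k}(H_{[k]})=\frac{(1-w)^{\pi-2\kappa}(1-2w)^{d-2\pi+\kappa+3\chi}}{(1-6w+6w^2)^{\frac{d-\pi}{2}+\chi}}.$$
\end{theo}

The complex theory has since been extended to bundles of any rank \cite{MOP3,GM,wall}. The subject of this paper is the existence of \emph{real} secant planes. By a real surface we mean a smooth projective surface over $\R$, viewed as a complex surface $S$, possibly disconnected, with an antiholomorphic involution $c$. We call it \emph{oriented} if $S(\R)$ is given an orientation. This includes surfaces without real points. All real $K3$ and abelian surfaces can be oriented, by means of a real holomorphic $2$-form.

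The planes in Theorem \ref{theolehn} are the zeros of a section of a sum of line bundles. Over $\R$ the Euler class of such a sum is torsion, so it gives no signed count. The first problem which has one is to find the subschemes of length $2k$ imposing two conditions less than expected, that is, the $2k$-secant $(2k-3)$-planes to $S$ in $\mathbf{P}^{4k-3}$. For $k=2$ these are the quadrisecant lines to a surface in $\mathbf{P}^5$. In Section \ref{secvan} we attach a sign to each real solution. The sum $r_k$ of the signs depends only on the oriented real surface $S$ and the real line bundle $H$. It is the degree of a Segre class formed with Pontryagin classes in place of Chern classes. Our main result computes it.

\begin{theo}\label{theomain} Let $S$ be an oriented real surface and $H$ a real line bundle. With $z=w(1+w)(1+w+w^2)^3$,
$$\sum_k r_kz^k=(1+w+w^2)^{\frac{d-2\pi+\kappa}{2}+2\chi}\,(1+w)^{\pi-\frac{5\kappa}{2}}\,(1+2w)^{\kappa-\chi}.$$
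\end{theo}

As in \cite{voisin}, $H$ is called $n$-ample when $H^0(S,H)$ generates $H_{[n]}$.

\begin{coro}\label{coroK3} For a real $K3$ surface with $H^2=2g-2$, one has $r_k=\binom{g-3k+2}{k}$. If $k\geq2$ and $H$ is $2k$-ample, with $g\geq 4k-2$, then a general real projection of $S$ to $\mathbf{P}^{4k-3}$ contains at least this number of conjugation invariant sets of $2k$ points spanning a $(2k-3)$-plane.
\end{coro}

The hypothesis holds when $H$ is an ample generator of ${\rm Pic}\,S$ and $g\geq 4k-1$ \cite[Section 2]{voisin}. In genus $5k-2$ we thus find at least $\binom{2k}{k}$ real solutions, even if $S(\R)$ is empty.

The topology of $S(\R)$ does not appear in Theorem \ref{theomain}. This is a case of a general fact. Let $Q\in 1+x^2\R[[x^2]]$. For a real vector bundle $E$ with Pontryagin class $\prod(1+x_i^2)$, put $Q(E)=\prod Q(x_i)$. If $E$ is a complex bundle, the $x_i$ are its Chern roots. If $F$ is defined over $\R$, let $F_{[n]}^\R$ be the bundle of real points of $F_{[n]}$ over $S^{[n]}(\R)$. We will see that this manifold is oriented, and we set
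$$Z_\R(S,F)=\sum_kz^k\int_{S^{[2k]}(\R)}Q(F^\R_{[2k]}),\qquad Z_\C(S,F)=\sum_kz^k\int_{S^{[k]}}Q(F_{[k]}).$$

\begin{theo}\label{theosqrt} For every oriented real surface $S$, every algebraic vector bundle $F$ defined over $\R$ and every $Q$, one has $Z_\R(S,F)^2=Z_\C(S,F)$.
\end{theo}

The right hand side can be computed to any order by the methods of \cite{lehn,egl}. By \cite[Theorem 4.2]{egl}, there are series $A_i\in1+z\R[[z]]$, depending only on $Q$, such that
\begin{equation}\label{eqegl} Z_\C(S,H)=A_1^dA_2^\pi A_3^\kappa A_4^e.\end{equation}
Hence Theorem \ref{theosqrt} also solves the higher secant problems. For $k=ab$, let $r_{a,b}$ be the signed number of real $2k$-secant $(2k-2b-1)$-planes to $S$ in $\mathbf{P}^{2(k+a-b)-1}$, so that $r_k=r_{k,1}$.

\begin{coro}\label{corogen} The number $r_{a,b}$ is a universal polynomial of degree $k=ab$ in $d,\pi,\kappa,\chi$. Its part of degree $k$ is $f^{a,b}(d/2)^k/k!$, where $f^{a,b}$ is the number of standard tableaux on the $a\times b$ rectangle. In particular, each of these problems has real solutions when $H$ is a large multiple of an ample real line bundle.
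\end{coro}

Euler classes were used to bound the number of real lines on hypersurfaces by Finashin--Kharlamov \cite{FK} and Okonek--Teleman \cite{OT}. The expression of real degeneracy loci by Pontryagin classes goes back to Ronga \cite{ronga}. Feh\'er and Matszangosz \cite{FM} compare doubled real Schubert problems with complex problems of half the size, and Theorem \ref{theosqrt} is a statement in the same spirit. Their method uses a circle action, which is not available here. Real Hilbert squares appear in the count of bitangents in \cite{BBG}. We know of no earlier computation of tautological numbers on $S^{[n]}(\R)$ for all $n$.

In Section \ref{secvan} we carry over to our problem the vanishing argument of Voisin \cite{voisin}, which rests on Lazarsfeld's bundles \cite{laz}. Theorem \ref{theosqrt} is proved in Section \ref{secsqrt}. We show that the ratio of its two sides depends only on a neighborhood of $S(\R)$, and we compare this neighborhood with real quartics. Theorem \ref{theomain} is proved in Section \ref{secformula}.

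We leave two questions open. We do not know whether the lower bound $|r_k|$ is attained. We also do not know whether Theorem \ref{theomain} lifts to the Grothendieck--Witt ring of an arbitrary field, for surfaces whose canonical bundle is a square.

\section{Signed counts and geometric vanishing\label{secvan}}
Let $S$ be an oriented real surface. We write $M_n=S^{[n]}(\R)$. This is a compact manifold of dimension $2n$.

\begin{lemm}\label{leor} The manifolds $M_n$ carry orientations with the following properties.
\begin{enumerate}
\item They are preserved by the isomorphisms between $c$-invariant analytic open sets which commute with $c$ and preserve the orientation of the real locus.
\item The map $(Z,Z')\mapsto Z\cup Z'$, from the set of disjoint pairs in $M_n\times M_{n'}$ to $M_{n+n'}$, preserves the orientation.
\item So does the map $Z\mapsto Z\cup c(Z)$, from the open set of $S^{[k]}$ where $Z\cap c(Z)=\emptyset$ to $M_{2k}$.
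\end{enumerate}
\end{lemm}
\begin{proof} On a small invariant neighborhood $U$ of the support of $Z\in M_n$, choose a holomorphic symplectic form $\omega$ with $c^*\omega=\overline\omega$ which is positive on $U(\R)$. It induces a symplectic form $\omega_n$ on $U^{[n]}$ \cite{beauville}, and $\omega_n^n$ restricts to a real volume form on $M_n$ near $Z$. If $\omega$ is replaced by another choice $f\omega$, then $\omega_n^n$ is multiplied at a subscheme with cycle $\sum x_i$ by $\prod f(x_i)$. This is clear for reduced subschemes and follows in general by density. On $M_n$ this factor is positive, so the orientation is well defined and satisfies 1. Property 2 follows from $\omega_{n+n'}=\omega_n+\omega_{n'}$. In 3, the form $\omega_{2k}^{2k}$ pulls back to $\binom{2k}{k}\omega_k^k\wedge\overline{\omega}_k^k$, which is positive.
\end{proof}

Let $k=ab$ and $m=2(k+a-b)$. Let $W$ be a real vector space of dimension $m$ with a linear map to the space of real sections of $H$. Let $\mathbf{G}\to M_{2k}$ be the Grassmann bundle of quotients $\mathcal{Q}$ of rank $2b$ of $H_{[2k]}^\R$. Evaluation gives a section of $W^*\otimes\mathcal{Q}$, whose rank $2bm$ is the dimension of $\mathbf{G}$. Its zeros lie over the real subschemes $Z$ for which $W\to H^0(H_{\mid Z})$ has corank at least $2b$. When $W$ embeds $S$ in $\mathbf{P}^{m-1}$, this says that $Z$ lies in a $(2k-2b-1)$-plane.

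The determinant of a tensor product of two real bundles of even rank is a square. Thus $W^*\otimes\mathcal{Q}$ and the relative tangent bundle of $\mathbf{G}$ are oriented, and we define $r_{a,b}$ as the Euler number of $W^*\otimes\mathcal{Q}$. The overall sign is a convention depending only on $a$ and $b$, which we fix by the next lemma.

\begin{lemm}\label{lecount} Let $\prod_{i=1}^k(1+x_i^2)$ be the Pontryagin class of $H^\R_{[2k]}$, and let $\Delta_{a,b}$ be the Schur polynomial of the partition $(a^b)$. Then $r_{a,b}=\int_{M_{2k}}\Delta_{a,b}(x_1^2,\ldots,x_k^2)$. In particular,
\begin{equation}\label{eqrk}\sum_kr_kz^k=Z_\R(S,H)\quad\text{for}\quad Q=\frac1{1-x^2}.\end{equation}
\end{lemm}
\begin{proof} Up to a universal sign, the rational Euler class of $W^*\otimes\mathcal{Q}$ is $p_b(\mathcal{Q})^{m/2}$. Its integral along the fibers can be computed by localization for a maximal torus of $O(2k)$. The fixed points are indexed by the subsets $I\subset\{1,\ldots,k\}$ with $b$ elements, and they are permuted by the normalizer of the torus in $SO(2k)$. Up to a universal sign again, we obtain
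$$\sum_I\frac{\prod_{i\in I}x_i^m}{\prod_{i\in I,\,l\notin I}(x_i^2-x_l^2)}=\Delta_{a,b}(x_1^2,\ldots,x_k^2),$$
since $m/2=a+k-b$.
\end{proof}

If $r_{a,b}\neq0$, there is a real solution for every $W$. If $H$ is $2k$-ample and $W$ is general, Bertini's theorem shows that the complex zeros are simple, finite in number, and lie over reduced subschemes. Finiteness forces the corank to be exactly $2b$. Hence the zeros correspond to distinct subschemes, and at least $|r_{a,b}|$ of them are real.

\begin{prop}\label{provan} For $k\geq2$ and $3k-2\leq g\leq4k-3$, there exists a real $K3$ surface with a real line bundle $H$ such that $H^2=2g-2$ and $r_k=0$.
\end{prop}
\begin{proof} Start from a real elliptic $K3$ surface with a real section $C$ and irreducible fibers of class $f$. As $g\geq3$, the primitive class $C+gf$ is ample. Its square is $2g-2$. Conjugation acts antiholomorphically on the smooth base of the universal deformation of this polarized surface. The fixed locus is not contained in a countable union of proper complex analytic subsets. A very general fixed point therefore gives a real $K3$ surface $S$ with ${\rm Pic}\,S=\mathbb{Z}H$. The line bundle $H$ is defined over $\R$ because $S(\R)\neq\emptyset$.

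We have $h^0(S,H)=g+1\leq4k-2$, so we can choose $W$ mapping onto the space of real sections. Since $g>3k-3$, Lemma \ref{lelaz} below, with $n=2k$, shows that the section of $W^*\otimes\mathcal{Q}$ has no zero.
\end{proof}

\begin{lemm}\label{lelaz} Let $S$ be a $K3$ surface with ${\rm Pic}\,S=\mathbb{Z}H$, where $H$ is ample and $H^2=2g-2$. If $H^0(S,H)\to H^0(H_{\mid Z})$ has corank at least $2$ for some $Z$ of length $n$, then $2g\leq3n-6$.
\end{lemm}
\begin{proof} By Serre duality there are two independent classes in ${\rm Ext}^1(\mathcal{I}_Z(H),\mathcal{O}_S)$. They define a torsion free sheaf
$$0\to\mathcal{O}_S^2\to\mathcal{E}\to\mathcal{I}_Z(H)\to0$$
with ${\rm Hom}(\mathcal{E},\mathcal{O}_S)=0$. Suppose that $\mathcal{E}$ is not slope stable. It then has a slope stable torsion free quotient $\mathcal{G}$ of rank at most $2$ with $c_1(\mathcal{G})=lH$, $l\leq0$. There is no nonzero map $\mathcal{I}_Z(H)\to\mathcal{G}$, so $\mathcal{G}$ has a nonzero section. By stability $\mathcal{G}=\mathcal{O}_S$, which is excluded. Thus $\mathcal{E}$ is stable, hence simple, and
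$$2\geq\chi(\mathcal{E},\mathcal{E})=18+2c_1(\mathcal{E})^2-6c_2(\mathcal{E})=14+4g-6n.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{theosqrt}\label{secsqrt}}
We are going to write $\log Z_\R$ as the mass of a measure of local nature on $B=S/c$. Over $\C$, the idea that such a logarithm is concentrated near the small diagonal is used by Li \cite{li} and Rennemo \cite{rennemo}.

Fix an integer $N$. We only consider subschemes of length at most $N$, and we truncate series in $z$ above degree $N/2$. Choose a $c$-invariant Riemannian metric on $S$ and give $B$ the quotient distance. A point of $M_n$ defines an effective $0$-cycle of degree $n$ on $B$. Supports, diameters and distances of real subschemes refer to this cycle. For $U\subset B$ open, let $M_n(U)$ be the set of subschemes supported in $U$. A cycle or a subscheme is an \emph{$\varepsilon$-cluster} if its support cannot be divided into two nonempty parts at distance $>\varepsilon$. Its diameter is then at most $N\varepsilon$.

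An \emph{$\varepsilon$-system} on $U$ is a collection of connections $\nabla_n$ on the bundles $F^\R_{[n]}$ over $M_n(U)$, $n\leq N$, with the following splitting property: on the set of pairs $(Z,Z')$ at distance $>\varepsilon$, the pull-back of $\nabla_{n+n'}$ by the union map is $\nabla_n\oplus\nabla_{n'}$.

\begin{lemm}\label{leext} Let $K\subset U\subset B$, with $K$ compact and $U$ open, both possibly empty. Given an $\varepsilon$-system on $U$ and $\varepsilon'>\varepsilon$, there is an $\varepsilon'$-system on $B$ which agrees with it over a neighborhood of $K$.
\end{lemm}
\begin{proof} Choose $\varepsilon=\varepsilon_0<\cdots<\varepsilon_N=\varepsilon'$ and open sets $U=U_0\Supset\cdots\Supset U_N\supset K$. Assume that $\nabla_1,\ldots,\nabla_{n-1}$ are constructed, split at distance $>\varepsilon_{n-1}$, and agree with the given connections over $U_{n-1}$. Let $D\subset M_n$ be the open set of subschemes which are not $\varepsilon_{n-1}$-clusters. Direct sums define a connection on $D$, because two decompositions of a subscheme have a common refinement. It agrees with the given connection on $D\cap M_n(U_{n-1})$, so we have a connection on $D\cup M_n(U_{n-1})$. This open set contains the closure of $M_n(U_n)$, and the closure of the set of subschemes which are not $\varepsilon_n$-clusters. A partition of unity gives a connection $\nabla_n$ on $M_n$ which is unchanged on these two sets.
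\end{proof}

To give an $\varepsilon$-system, it is enough to give connections with the splitting property on the open sets of subschemes of diameter $<2N\varepsilon$. Indeed, near an arbitrary $Z$ we take the direct sum over the maximal clusters of $Z$. These local definitions agree, since the decomposition of a nearby subscheme into maximal clusters refines the one induced by $Z$.

It follows that systems can be pulled back. Let $(S',F')$ be a second oriented real surface with a bundle and a metric. A \emph{local isomorphism} over $U$ is an \'etale holomorphic map $f$ from the preimage of $U$ in $S$ to $S'$, with a real isomorphism $F\cong f^*F'$. We require that $f$ commutes with $c$, preserves the metrics and the orientations of the real loci, and sends nonreal points to nonreal points. The induced map $U\to B'$ is then a local isometry. By compactness, if $U_0\Subset U$ and $\varepsilon$ is small, $f$ identifies all our data over any ball of radius $4N\varepsilon$ centered in $U_0$ with the data over a ball of $B'$. An $\varepsilon$-system on $B'$ thus induces one on $U_0$.

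\begin{lemm}\label{lemeas} An $\varepsilon$-system on $B$ determines a finite signed measure $\rho$ on $B$, with values in truncated series in $z$, such that $\rho(B)=\log Z_\R(S,F)$. The restriction of $\rho$ to an open set depends only on the system over the $2N\varepsilon$-neighborhood of this set.
\end{lemm}
\begin{proof} The class $Q(F^\R_{[n]})$ is represented by the exponential of a universal linear combination of the traces of even powers of the curvature of $\nabla_n$. This form is multiplicative in direct sums. Its top degree part is a measure on $M_n$, which is zero for odd $n$. Let $\mu_n$ be its image on the symmetric product $B^{(n)}$.

Consider $\mu=1+\sum_n\mu_n$ in the convolution algebra of measures on the monoid of effective cycles, truncated above degree $N$. Let $\nu=\sum_n\nu_n=\log\mu$. Only even $n$ occur, and the mass of $\nu_{2k}$ is the coefficient of $z^k$ in $\log Z_\R$. Restriction to the cycles supported in an open set $U$ is a homomorphism of algebras, so that $\nu_{\mid U}=\log(\mu_{\mid U})$. If $U$ and $U'$ are at distance $>\varepsilon$, the splitting property and Lemma \ref{leor} give $\mu_{\mid U\cup U'}=\mu_{\mid U}*\mu_{\mid U'}$, hence $\nu_{\mid U\cup U'}=\nu_{\mid U}+\nu_{\mid U'}$. Therefore $\nu$ is supported on $\varepsilon$-clusters. The measure
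$$\rho(A)=\sum_{k\geq1}z^k\int_{B^{(2k)}}\frac{\deg(\zeta_{\mid A})}{2k}\,d\nu_{2k}(\zeta)$$
has the required properties.
\end{proof}

Let $\widetilde S$ be $S\times_\R\C$, regarded as a surface over $\R$, with the bundle and the metric pulled back from $S$. It has no real point. We have $\widetilde S/c=S$ and $\widetilde S^{[2k]}(\R)=S^{[k]}$, so that $Z_\R(\widetilde S,F)=Z_\C(S,F)$ by Lemma \ref{leor}. The projection $\widetilde S\to S$ is a local isomorphism over $S\setminus S(\R)$, where it induces the double cover $S\to B$.

Let $T(r)$ be the set of points at distance $<r$ from $S(\R)$, in $S$ or in $B$. We say that a system for $S$ and a system for $\widetilde S$ are \emph{$r$-matched} if the second is the pull-back of the first outside $\overline{T(r)}$. For small $\varepsilon$, such pairs exist by Lemma \ref{leext}. Their measures $\rho$ and $\widetilde\rho$ correspond under the double cover outside $T(2r)$, by Lemma \ref{lemeas}. Hence
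\begin{equation}\label{eqdefect} 2\log Z_\R(S,F)-\log Z_\C(S,F)=2\rho(T(3r))-\widetilde\rho(T(3r)).\end{equation}
As $N$ is arbitrary, this proves Theorem \ref{theosqrt} when $S(\R)=\emptyset$. We treat next a family of surfaces with real points.

\begin{prop}\label{proquartic} Theorem \ref{theosqrt} holds if $F$ is trivial and $S\subset\mathbf{P}^3$ is a smooth real quartic, oriented by a real holomorphic $2$-form.
\end{prop}
\begin{proof} Let $S_0=S$ and let $S_1$ be a smooth real quartic without real points. The two surfaces have the same series $Z_\C$, and the theorem holds for $S_1$. We thus have to show that they have the same series $Z_\R$. After a small perturbation, they are joined by a real pencil $(S_t)$ whose singular members have only nodes.

Let $\mathcal{M}$ be the compact semialgebraic set of pairs $(t,Z)$ with $t\in[0,1]$ and $Z\in S_t^{[n]}(\R)$. Let $\mathcal{M}'$ be the closed subset where $Z$ meets a node of $S_t$. The Hilbert scheme of $n$ points on a nodal surface is irreducible of dimension $2n$, by Zheng's theorem \cite{zheng}. As finitely many $S_t$ are singular, we get $\dim\mathcal{M}'\leq2n-1$. The complement $\mathcal{M}\setminus\mathcal{M}'$ is a manifold with boundary, of dimension $2n+1$, submersive over $[0,1]$. The Poincar\'e residues of the equations of the $S_t$ orient it, as in Lemma \ref{leor}.

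Triangulate $\mathcal{M}$ compatibly with $\mathcal{M}'$ and with the two ends. No simplex of dimension $2n$ lies in $\mathcal{M}'$. The sum of the oriented simplices of dimension $2n+1$ therefore has boundary $[S_1^{[n]}(\R)]-[S_0^{[n]}(\R)]$. The tautological bundle is defined on the whole of $\mathcal{M}$, so its Pontryagin numbers on the two ends are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theosqrt}] Both series are unchanged if we replace $(F,Q)$ by $(F^{\oplus4},Q^{1/4})$. The real bundle defined by $F^{\oplus4}$ on $S(\R)$ has rank at least $4$ and $w_1=w_2=0$, so it is trivial. A continuous frame can be approximated by a real analytic one, which extends holomorphically. We may thus assume that $F$ is trivial near $S(\R)$, compatibly with $c$.

For $\gamma=0,1,2$, there is a smooth quartic whose real locus is connected of genus $\gamma$. One can take $x_3^4=P(x_0,x_1,x_2)$, where $P=0$ is a smooth plane quartic with $\gamma$ unnested ovals and $P>0$ outside the ovals. Each component $\Sigma_i$ of $S(\R)$ therefore admits an orientation preserving finite covering $f_i:\Sigma_i\to S_i(\R)$, where $S_i$ is one of these three quartics. By approximation we may take $f_i$ real analytic. It then extends to an \'etale holomorphic map near $\Sigma_i$ which commutes with $c$.

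Choose invariant metrics on the $S_i$, and an invariant metric on $S$ which is their pull-back near $S(\R)$. For $r$ small, $f_i$ is a finite covering from the component of $T(7r)$ containing $\Sigma_i$ onto the corresponding tube of $S_i$, and it preserves the distance to the real locus. It defines local isomorphisms from $S$ to $S_i$ and from $\widetilde S$ to $\widetilde S_i$, where $S_i$ carries the trivial bundle.

Now take $\varepsilon$ small and choose $r$-matched systems for $S_i$ and $\widetilde S_i$, with measures $\rho_i$ and $\widetilde\rho_i$. Pull back the systems of the $S_i$ to $T(6r)\subset B$. By Lemma \ref{leext}, after increasing $\varepsilon$ slightly, there is a system for $S$ which agrees with this one over $T(5r)$. For $\widetilde S$, we use the pull-backs from the $\widetilde S_i$ over $T(5r)$, and the pull-back from $S$ outside $\overline{T(r)}$. The two prescriptions agree on the overlap, because the systems on the quartics are matched. Every subscheme of diameter $<2N\varepsilon$ is supported in one of the two regions, so they define a system for $\widetilde S$.

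The resulting pair is $r$-matched, and Lemma \ref{lemeas} gives
$$2\rho(T(3r))-\widetilde\rho(T(3r))=\sum_i\deg(f_i)\,\bigl(2\rho_i(T(3r))-\widetilde\rho_i(T(3r))\bigr).$$
Each term on the right vanishes by (\ref{eqdefect}) and Proposition \ref{proquartic}. Formula (\ref{eqdefect}) for $S$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corogen}] Take $Q=\prod_{i=1}^k(1-y_ix^2)^{-1}$. By Cauchy's identity and Lemma \ref{lecount}, $r_{a,b}$ is the coefficient of $\Delta_{a,b}(y)z^k$ in the Schur expansion of $Z_\R$. By Theorem \ref{theosqrt} and (\ref{eqegl}), $\log Z_\R$ is linear in $d,\pi,\kappa,\chi$, and its first term is $\frac d2(\sum y_i)z$. The part of degree $k$ of the coefficient of $z^k$ in $Z_\R$ is thus $(d/2)^k(\sum y_i)^k/k!$. Finally $\Delta_{a,b}$ occurs in $(\sum y_i)^k$ with multiplicity $f^{a,b}$.
\end{proof}

\section{Proof of Theorem \ref{theomain}\label{secformula}}
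It remains to compute the series (\ref{eqegl}) for $Q=(1-x^2)^{-1}$. We put
$$t=w+w^2,\qquad s=1+2w,\qquad\text{so that}\qquad z=t(1+t)^3,\quad s^2=1+4t.$$

\begin{prop}\label{prothree} One has
$$A_1=1+t,\qquad A_2=\frac{(1+w)^2}{(1+t)^2},\qquad A_3=\frac{(1+t)^{4/3}s^{11/6}}{(1+w)^5}.$$
\end{prop}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{theomain} and Corollary \ref{coroK3}] For a real $K3$ surface with $H^2=2g-2$, Theorem \ref{theosqrt} and (\ref{eqrk}) give $\sum r_kz^k=(1+t)^{g-1}A_4^{12}$. Put $U=(1+t)^4/(1+4t)$. The coefficient of $z^k$ in $(1+t)^{g-1}U$ is
$${\rm Res}_{t=0}\,\frac{(1+t)^{g-3k+2}}{t^{k+1}}\,dt=\binom{g-3k+2}{k},$$
which vanishes for $g=3k-2$. By Proposition \ref{provan}, so does the coefficient of $z^k$ in $(1+t)^{g-1}A_4^{12}$ when $k\geq2$. Both $U$ and $A_4^{12}$ are $1+O(z^2)$, the latter because $\int_SQ(H)=d$. Induction on $k$ now gives $A_4^{12}=U$. This proves Corollary \ref{coroK3}. Substituting $e=12\chi-\kappa$ in (\ref{eqegl}), we find for any surface
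$$Z_\C(S,H)=(1+t)^{d-2\pi+\kappa+4\chi}(1+w)^{2\pi-5\kappa}s^{2\kappa-2\chi},$$
and we take the square root.
\end{proof}

We prove Proposition \ref{prothree} by localization. Let $t_1,t_2$ be the weights of the coordinates on $\C^2$, let $\tau=t_1+t_2$, and let $h$ be the weight of $H$. The fixed points of the Hilbert schemes are indexed by partitions $\lambda$. A box $(i,j)$ of $\lambda$, with $i,j\geq0$, contributes the weight $x_\square=h+it_1+jt_2$ to the tautological bundle. Let ${\rm eu}_\lambda$ be the product of the tangent weights, and put
$$\mathsf{Z}[Q]=\sum_\lambda\frac{z^{|\lambda|}}{{\rm eu}_\lambda}\prod_{\square\in\lambda}Q(x_\square),\qquad\mathsf{F}[Q]=t_1t_2\log\mathsf{Z}[Q].$$
The next lemma is a limit of Nekrasov's equation for $qq$-characters \cite{nekrasov}. We include its proof.

\begin{lemm}\label{leloop} The series $\mathsf{F}[Q]$ is a power series in $h,t_1,t_2,z$. There is a unique $Y\in\Q[x^{\pm1}][[h,\tau,z]]$ of the form $x-h+O(1/x)$ such that
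$$Y(x+\tau)-z\,Q(x)/Y(x)$$
contains no negative power of $x$. The coefficient $u$ of $1/x$ in $Y$ is $z\,\partial_z\mathsf{F}[Q]$ evaluated at $t_1=0$, $t_2=\tau$.
\end{lemm}
\begin{proof} Uniqueness follows by induction on the order in $z$. For the rest, treat the coefficients of $Q$ as indeterminates. Put
$$R_x(y)=1+\frac{t_1t_2}{(x-y)(x-y-\tau)},\qquad Y_\lambda(x)=(x-h)\prod_{\square\in\lambda}R_x(x_\square).$$
The product telescopes. The zeros of $Y_\lambda(x)$ are the weights of the boxes which can be added to $\lambda$. The poles of $Y_\lambda(x+\tau)$ are the weights of those which can be removed. All are simple.

Let $V_\lambda=\sum_\square e^{x_\square-h}$ and $P=(1-e^{t_1})(1-e^{t_2})$. The cotangent space at $\lambda$ has character $V_\lambda^*+e^\tau V_\lambda-PV_\lambda V_\lambda^*$. If $\mu$ is obtained from $\lambda$ by adding a box of weight $\xi$, this character increases by
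$$e^{h-\xi}(1-PV_\lambda)+e^{\xi-h+\tau}(1-P^*V_\mu^*).$$
Taking the product of the weights gives ${\rm eu}_\mu/{\rm eu}_\lambda=\lim_{x\to\xi}Y_\lambda(x)Y_\mu(x+\tau)$. Let $\langle\ \rangle$ denote the average over partitions for the weights appearing in $\mathsf{Z}[Q]$. The last identity says that the residues of
\begin{equation}\label{eqqq}\langle Y_\lambda(x+\tau)\rangle-zQ(x)\langle Y_\lambda(x)^{-1}\rangle\end{equation}
cancel in pairs. Thus the expansion of (\ref{eqqq}) in $h,t_1,t_2$ contains no negative power of $x$. Moreover,
\begin{equation}\label{eqav}\langle Y_\lambda(x)^{\pm1}\rangle=(x-h)^{\pm1}\exp\frac{\mathsf{F}[QR_x^{\pm1}]-\mathsf{F}[Q]}{t_1t_2}.\end{equation}

The coefficient of $1/x$ in $Y_\lambda$ is $t_1t_2|\lambda|$, so (\ref{eqqq}) gives $\partial_z\mathsf{F}={\rm Res}_{x=0}\,Q(x)\langle Y_\lambda(x)^{-1}\rangle$. Suppose that $\mathsf{F}$ is a power series in $h,t_1,t_2$ modulo $z^n$. Since $R_x\equiv1$ modulo $t_1t_2$, the same is true of (\ref{eqav}). It is then true of $\mathsf{F}$ modulo $z^{n+1}$, and the first assertion follows. Finally, at $t_1=0$ the two exponents in (\ref{eqav}) are opposite. Hence $\langle Y_\lambda^{-1}\rangle=\langle Y_\lambda\rangle^{-1}$ there, and $Y=\langle Y_\lambda\rangle$ is the required series.
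\end{proof}

\begin{proof}[Proof of Proposition \ref{prothree}] For a toric surface, Bott's formula expresses $\log Z_\C$ as the nonequivariant limit of the sum of $\mathsf{F}/t_1t_2$ over the fixed points. This is $\int_S\mathsf{F}$, where $h,\tau,t_1t_2$ are replaced by $H,K_S,c_2(S)$. The vectors $(d,\pi,\kappa,e)$ of toric pairs span $\Q^4$. Denoting by an index the homogeneous parts in $(h,\tau)$, we conclude that
\begin{equation}\label{equ2}u_2=z\frac{d}{dz}\bigl(h^2\log A_1+h\tau\log A_2+\tau^2\log A_3\bigr).\end{equation}
For $Q=(1-x^2)^{-1}$, Lemma \ref{leloop} says that $(x^2-1)Y(x+\tau)+z/Y(x)$ is a polynomial in $x$. Thus, for some $v$ independent of $x$,
\begin{equation}\label{eqY}Y(x+\tau)+\frac{z}{(x^2-1)Y(x)}=x-h+\tau+\frac{ux+v}{x^2-1}.\end{equation}
We solve this equation in degrees $0$ and $1$, and then evaluate its part of degree $2$ at one point. In each degree the solution is unique, by induction on the order in $z$.

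\emph{Degree $0$.} Let $\sigma=\sqrt{x^2+4t(1+t)}=x+O(1/x)$ and $y=(x+\sigma)/2$. A bar denotes the substitution $\sigma\mapsto-\sigma$, so that $y+\bar y=x$ and $y\bar y=-t(1+t)$. One has $(y^2-t^2)(\bar y^2-t^2)=t^2(1-x^2)$. It follows that $Y_0=y^3/(y^2-t^2)$ satisfies
$$Y_0\overline{Y}_0=\frac{z}{x^2-1},\qquad Y_0+\overline{Y}_0=x+\frac{(t+2t^2)x}{x^2-1},\qquad D:=Y_0-\overline{Y}_0=\sigma\,\frac{x^2-1-t}{x^2-1}.$$
The first two identities show that $Y_0$ is the solution in degree $0$.

\emph{Degree $1$.} Write $Y_1=Y_0\phi$. The equation is
$$D\phi+\tau Y_0'=\tau-h+\frac{u_1x+v_1}{x^2-1},$$
where primes are derivatives in $x$. We claim that
$$\phi=-\frac h\sigma-\tau\frac{\Phi'}{\Phi},\qquad\text{where}\qquad\Phi=\frac{y^2-w^2(1+t)}{y^2-t^2}\sqrt{\frac\sigma y}=1+O(x^{-2}).$$
For the term in $h$ this follows from the formula for $D$. For the term in $\tau$, note that
$$(y^2-w^2(1+t))(\bar y^2-w^2(1+t))=w^2(1+t)(1+t-x^2).$$
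Hence $\Phi\overline\Phi/D$ is independent of $x$. It follows that $E=Y_0'-D\Phi'/\Phi$ satisfies $E=\overline E$, so it is a rational function of $x$. To locate its poles, take $w\neq0$ small and use the branch $|y|^2\geq|t(1+t)|$. On this branch neither $y^2-t^2$ nor $y^2-w^2(1+t)$ vanishes. At the zeros of $\sigma$ we have $E=O(1/\sigma)$, which excludes a pole for a rational function of $x$. Thus $E$ has at most simple poles, at $x=\pm1$, and it tends to $1$ at infinity. This proves the claim.

\emph{Degree $2$.} By uniqueness, $Y$ is odd under $(x,h,\tau)\mapsto(-x,-h,-\tau)$, so $v_2=0$. The equation is
$$D\,\frac{Y_2}{Y_0}+\overline{Y}_0\phi^2+\tau(Y_0\phi)'+\frac{\tau^2}2Y_0''=\frac{u_2x}{x^2-1}.$$
After multiplication by $x^2-1$, it is an identity in $\Q[x^{\pm1},h,\tau][[w]]$. We may therefore substitute $x=\sqrt{1+t}$. At this point $D=0$, so that $Y_2$ disappears, and
$$\sigma=xs,\qquad y=x(1+w),\qquad Y_0=\overline{Y}_0=x(1+t).$$
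Let $\delta=\sigma\,d/dx=y\,d/dy$, which satisfies $\delta\sigma=x$. Put
$$\Lambda=\delta\log Y_0=3-\frac{2y^2}{y^2-t^2},\qquad\Gamma=\delta\log\frac{\Phi}{Y_0}=\frac{2y^2}{y^2-w^2(1+t)}+\frac{x}{2\sigma}-\frac72.$$
Then $\phi=-(h+\tau\Gamma+\tau\Lambda)/\sigma$, and the equation becomes
$$\frac{s^2}{t}u_2=(h+\tau\Gamma)^2+\tau(h+\tau\Gamma)\Bigl(\Lambda+\frac1s\Bigr)-\tau^2\delta\Gamma+\frac{\tau^2}2\Bigl(\Lambda^2+\frac\Lambda s-\delta\Lambda\Bigr).$$
The values at our point are
$$\Lambda=\frac{(1-w)s}{1+w},\qquad\delta\Lambda=\frac{4w^2(1+t)}{(1+w)^2},\qquad\Gamma=\frac{2w^2-3w-1}{s},\qquad\delta\Gamma=\frac{2t-4t^2}{s^2}.$$
Substituting them, we get
\begin{equation}\label{eqfinal}\frac{s^2}tu_2=h^2-\frac{2w(2+w)}{(1+w)s}\,h\tau-\frac{w(1-3w+w^2)}{(1+w)s^2}\,\tau^2.\end{equation}
The operator $\frac{s^2}{t}z\frac d{dz}=\frac{1+t}{s}\frac d{dw}$ sends $\log(1+t)$, $\log(1+w)$ and $\log s$ respectively to
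$$1,\qquad\frac{1+t}{(1+w)s},\qquad\frac{2(1+t)}{s^2}.$$
The three coefficients in (\ref{eqfinal}) are the combinations of these functions with weights $(1,0,0)$, $(-2,2,0)$ and $(\frac43,-5,\frac{11}6)$. Comparison with (\ref{equ2}) proves the proposition.
\end{proof}

\begin{rema}{\rm For the quadrisecant lines to a surface in $\mathbf{P}^5$, Theorem \ref{theomain} gives
$$8r_2=d^2-14d-8\pi-4\kappa+24\chi.$$
This can be tested directly. A general complete intersection of type $(2,2,3)$ or $(2,3,3)$ contains no line and is cut out by cubics, so it has no quadrisecant. It has no real point if one of the quadrics is definite. The invariants $(d,\pi,\kappa,\chi)$ are $(12,12,12,7)$ and $(18,36,72,21)$, and the formula gives $r_2=0$ in both cases.}
\end{rema}

\end{document}
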